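\documentclass[11pt]{amsart}
\usepackage{times,amsmath,amssymb,enumerate}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{Rigidity of Hyperbolic Equilibria and the Classification of Axially Symmetric Helfrich Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study embedded equilibria of the regularized functional which Palmer and P\'ampano associated with the Helfrich energy. For zero spontaneous curvature, every equilibrium is a hemisphere, whatever its topology. For nonzero spontaneous curvature, we find all equilibria which have a circular boundary component or whose height has a single critical point: they form one infinite sequence of discs. We also classify the embedded axially symmetric Helfrich spheres, proving a conjecture of L\'opez, Palmer and P\'ampano.\\

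\noindent K{\tiny EY} W{\tiny ORDS}.\, Helfrich Energy, Reduced Membrane Equation, Renormalized Area, Axial Symmetry.

\noindent MSC C{\tiny LASSIFICATION} (2020).\, 49Q10, 53A05, 58E50.
\end{abstract}

\section{Introduction}

In Helfrich's model \cite{H}, a homogeneous closed membrane with spontaneous curvature $c_o$ is a critical point of
$$\mathcal{H}[\Sigma]:=\int_\Sigma (H+c_o)^2\,d\Sigma\,.$$
Such critical points are called Helfrich surfaces. Their fourth order Euler-Lagrange equation is implied by the reduced membrane equation \cite{PP2}
$$H+c_o=-\frac{\nu_3}{z}\,,$$
where $z$ is the height and $\nu_3$ is the vertical component of the unit normal. For surfaces standing orthogonally on the plane $\{z=0\}$, regarded as the ideal boundary of ${\bf H}^3$, Palmer and P\'ampano \cite{PP} introduced a functional $\mathcal{G}_R$ which is the renormalized area when $c_o=0$. Its equilibria are the solutions of the reduced membrane equation for which the conormal derivative of $H$ vanishes on the boundary.

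Two rigidity theorems were obtained in \cite{PP}: genus zero equilibria with $c_o=0$ are hemispheres, and equilibria with a circular boundary component are axially symmetric. For $c_o=0$, Alexakis and Mazzeo \cite{AM} had treated the case of connected boundary, and Gursky, Nguyen and Tyrrell \cite{GNT} have since proved rigidity in any codimension under smallness assumptions on the curvature. For $c_o\neq0$, the existence of an infinite discrete family of equilibria was observed numerically in \cite{LPP,PP}. L\'opez, Palmer and P\'ampano \cite{LPP} conjectured that every embedded axially symmetric Helfrich sphere is symmetric about a horizontal plane, so that the nonround ones all come from this family. We prove the following.

\begin{theorem*}
Let all surfaces be embedded and oriented by the outward normal.
\begin{enumerate}[\rm (i)]
\item If $c_o=0$, every equilibrium for $-\mathcal{G}_R$ is a hemisphere.
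\item If $c_o<0$, no equilibrium has connected boundary or a circular boundary component.
\item If $c_o>0$, then for each $m\geq1$ there is exactly one axially symmetric equilibrium $\Sigma_m$, up to horizontal translation, with $m$ interior parallels on which $\nu_3=0$. For an arbitrary equilibrium $\Sigma$, the following are equivalent:
\begin{enumerate}[\rm (a)]
\item some boundary component of $\Sigma$ is a circle;
\item the height $z$ has exactly one critical point on $\Sigma$;
\item $\Sigma$ is a horizontal translate of some $\Sigma_m$.
\end{enumerate}
\item If $c_o>0$, the axially symmetric Helfrich spheres are, up to rigid motions, the round sphere of radius $1/c_o$ and the doubles of the discs $\Sigma_m$. If $c_o<0$, there are none.
\end{enumerate}
\end{theorem*}

In Section 3 we transform the equations of the generating curves into a cooperative planar system. This gives the existence and uniqueness of $\Sigma_m$, and the monotone quantity behind (iv). Section 4 treats surfaces with no symmetry assumed. There we extend an argument of \cite{AM} to prove (i) and (ii), and use a hodograph transformation to prove that (b) implies (a). Section 5 contains the proof of (iv) and shows that (iv) fails for immersed spheres.

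We do not decide whether further equilibria exist when $c_o\neq0$. Any such surface must have at least two horizontal tangent points and no circular boundary component.

\section{Preliminaries}

Let $(x,y,z)$ be the coordinates of ${\bf R}^3$ and $E_1,E_2,E_3$ the corresponding unit vectors. An \emph{admissible surface} is a compact connected surface $\Sigma$, smoothly embedded in $\{z\geq0\}$, which meets $\{z=0\}$ exactly along its nonempty boundary and does so orthogonally. It divides the half-space into two components. Unless we say otherwise, the unit normal $\nu$ points out of the bounded one. We use $2H=-\operatorname{tr}d\nu$, write $K$ for the Gaussian curvature and $n$ for the outward conormal. The functional of \cite{PP} is
$$\mathcal{G}_R[\Sigma]=\mathcal{A}_R[\Sigma]+2c_o\int_\Sigma\frac{\nu_3}{z}\,d\Sigma\,,$$
where $\mathcal{A}_R$ is the constant term in the expansion of the hyperbolic area of $\Sigma\cap\{z\geq\epsilon\}$ as $\epsilon\to0$. An \emph{equilibrium} is a critical point of $-\mathcal{G}_R$ among admissible surfaces.

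Throughout, we set $g:=-(H+c_o)$. Then the reduced membrane equation is
\begin{equation}\label{RME}
zg=\nu_3\,,
\end{equation}
and the Euler-Lagrange equation of $\mathcal{H}$ is
\begin{equation}\label{EL}
\mathcal{L}[g]:=\Delta g+2\left(H[H-c_o]-K\right)g=0\,.
\end{equation}
We will use four known facts.
\begin{enumerate}[(F1)]
\item An admissible surface is an equilibrium if and only if \eqref{RME} holds and $\partial_nH=0$ on $\partial\Sigma$ \cite[Theorem 4.1]{PP}.
\item The boundary components of an equilibrium are geodesic lines of curvature. Along them, the principal curvatures $\kappa_1$ (conormal) and $\kappa_2$ (tangential) satisfy $\kappa_1-\kappa_2=2c_o$ \cite[Proposition 4.1]{PP}.
\item An equilibrium with a circular boundary component is axially symmetric about a vertical line \cite[Theorem 4.3]{PP}.
\item Smooth solutions of \eqref{RME} satisfy \eqref{EL} \cite[Proposition 4.1]{PP2}.
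\end{enumerate}
Reversing $\nu$ changes the sign of $c_o$, and a dilation by $\lambda$ replaces $c_o$ by $c_o/\lambda$. Hence, if $c_o\neq0$, we can arrange that $2c_o=1$.

\section{Axially Symmetric Critica of $-\mathcal{G}_R$}

Consider a surface of revolution about the $z$-axis satisfying \eqref{RME}. Parameterize its generating curve $(r,z)$ by arc length $s$, in the direction for which
\begin{equation}\label{ode1}
r'=\cos\theta\,,\qquad z'=-\sin\theta\,,\qquad \theta'=2g+2c_o-\kappa\,,
\end{equation}
where $\nu=\sin\theta\,\partial_r+\cos\theta\,E_3$ and $\kappa:=\sin\theta/r$. Where $z\neq0$, define $h$ by the second of the relations
\begin{equation}\label{con}
zg=\cos\theta\,,\qquad zh=r(g+2c_o)-\sin\theta\,.
\end{equation}
Differentiating them, we obtain
\begin{equation}\label{ode2}
g'=-\kappa h\,,\qquad (rh)'=2c_o\,rg\,.
\end{equation}
At $z=0$ we have $\kappa=\pm1/r$, so $h$ extends smoothly. The system \eqref{ode1}, \eqref{ode2} is analytic on all of $\{r>0\}$, including $z=0$, and \eqref{con} persists under analytic continuation. All these equations are invariant under the reflection
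\begin{equation}\label{refl}
(r,z,\theta,g,h)(s)\longmapsto(r,-z,\pi-\theta,g,-h)(-s)\,.
\end{equation}
Since $H'=\kappa h$, the boundary condition in (F1) is $h=0$. By \eqref{con}, $h$ also vanishes where the surface meets the axis.

Let $\gamma(z_o)$ be the solution with $r=0$, $z=z_o>0$ and $\theta=0$ at $s=0$. Near the axis, taking $r$ as the variable, it is determined by
\begin{gather*}
\kappa(r)=c_o+2\int_0^1\lambda\, g(\lambda r)\,d\lambda\,,\\
g=\frac{\sqrt{1-r^2\kappa^2}}{z}\,,\qquad z=z_o-\int_0^r\frac{\lambda\kappa(\lambda)\,d\lambda}{\sqrt{1-\lambda^2\kappa(\lambda)^2}}\,.
\end{gather*}
For small $r$ this is a contraction for $\kappa$, both among continuous functions and among holomorphic functions of $(r,z_o)$. Hence $\gamma(z_o)$ is unique and analytic in $(s,z_o)$ up to $s=0$, where $g=1/z_o$ and $\kappa=\theta'=c_o+1/z_o$. If it first reaches $\{z=0\}$ at $s=\ell$, we denote by $\Sigma(z_o)$ the disc generated by $0\leq s\leq\ell$.

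For the rest of this section $2c_o=1$. Put $w:=\kappa-g$, $u:=z+rh$ and $R:=\sqrt{r^2+z^2}$. From \eqref{ode1}-\eqref{ode2},
\begin{gather}
rw=r-zh\,,\qquad h'=gw\,,\qquad \kappa'=\frac{zg}{r}(1-2w)\,,\label{w}\\
u'=-rw\,,\qquad ru'=zu-R^2\,,\qquad RR'=zu'\,.\label{u}
\end{gather}
On the axis $\kappa=\theta'$, so $w=1/2$ there. The first assertion of the next lemma is known \cite{LPP}.

\begin{lemma}\label{basic}
For every $z_o>0$, the curve $\gamma(z_o)$ reaches $\{z=0\}$ at a finite $s=\ell$. On $(0,\ell]$ we have $r>0$, $\kappa>1/2$, $w>1/2$ and $g>-1$.
\end{lemma}
{\it Proof.\:} The function $\tau:=r\sin\theta-r^2/2=r^2(\kappa-1/2)$ vanishes at $s=0$ and satisfies $\tau'=2rzg^2$. It is therefore positive and nondecreasing while $z\geq0$. This gives $\kappa>1/2$, $\tau\leq r<2$ and $\sin\theta=\tau/r+r/2\geq\sqrt{2\tau}$. After any initial interval, $z$ thus decreases at a definite rate and the linear system \eqref{ode2} has bounded coefficients. So the solution continues up to $z=0$.

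By \eqref{w}, $(r^2(2w-1))'=2r^2\kappa h$. Since $h>0$ for small $s$, we have $w>1/2$ there. At a first return to $w=1/2$ we would have $zh=r/2$, so $h>0$ and the above derivative would be positive, which is impossible. Similarly, at a first point with $g=-1$, \eqref{con} gives $zh=-\sin\theta<0$. Then $g'=-\kappa h>0$, which is again impossible. {\bf q.e.d.}
\medskip

As \eqref{ode2} is linear, $(g,h)$ never vanishes. We may therefore write
$$g=\frac{\cos\phi}{t}\,,\qquad h=\frac{\sin\phi}{t}\,,\qquad z=Bt\,,$$
with $t>0$, and with $(\phi,t,B)=(0,z_o,1)$ at $s=0$. Define
$$\Phi(z_o):=\phi(\ell)\,,\qquad E(z_o):=\left(\tfrac12h^2+g-\ln(1+g)\right)\Big|_{s=\ell}\,.$$

\begin{prop}\label{mono}
For all $z_o>0$ we have $d\Phi/dz_o>0$ and $dE/dz_o<0$. Moreover, $\Phi(z_o)>z_o/2$ for all $z_o$, and $\Phi(z_o)<\pi/2$ for $z_o\leq1$.
\end{prop}
{\it Proof.\:} From $g'=-\kappa h$ and $h'=gw$,
\begin{equation}\label{polar}
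\phi'=w\cos^2\phi+\kappa\sin^2\phi=\kappa-g\cos^2\phi\,,\qquad t'=\sin\phi\cos^2\phi\,.
\end{equation}
By Lemma \ref{basic}, $\phi'\geq1/2$, so $\Phi\geq\ell/2>z_o/2$. If $z_o\leq1$, then $r<1$ throughout, because $R$ decreases by \eqref{u}. At $\phi=\pi/2$, however, \eqref{con} would give $r=1+zh\geq1$. This proves the last two assertions.

We now take $\phi$ as the independent variable. On $(0,\ell]$, \eqref{con} says that
$$S:=\sin\theta=\sqrt{1-B^2\cos^2\phi}>0\,,\qquad S+B\sin\phi=r(1+g)>0\,.$$
Hence $\kappa=(1+g)\sigma$, where $\sigma:=S/(S+B\sin\phi)>0$ depends only on $(\phi,B)$. Using \eqref{polar} and $z'=-S$, we find
\begin{equation}\label{coop}
\frac{dt}{d\phi}=\frac{t\sin\phi\cos^2\phi}{\Lambda}\,,\qquad \frac{dB}{d\phi}=-\frac{N}{\Lambda}\,,
\end{equation}
where
\begin{align*}
\Lambda&:=(t+\cos\phi)\sigma-\cos^3\phi=t\phi'>0\,,\\
N&:=S\sin^2\phi+(S+B\sin\phi)\cos^2\phi>0\,.
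\end{align*}
Since $\partial_B\sigma=-\sigma^2\sin\phi/S^3$ and $t+\cos\phi=t(1+g)>0$, the off-diagonal derivatives of the right-hand sides of \eqref{coop} are
$$\frac{\partial}{\partial B}\frac{dt}{d\phi}=\frac{t(t+\cos\phi)\sigma^2\sin^2\phi\cos^2\phi}{S^3\Lambda^2}\geq0\,,\qquad \frac{\partial}{\partial t}\frac{dB}{d\phi}=\frac{N\sigma}{\Lambda^2}>0\,.$$

Let a dot denote $\partial/\partial z_o$ at fixed $\phi$. Near $\phi=0$ we have $\theta=(1+2/z_o)\phi+O(\phi^2)$, so
$$t=z_o+O(\phi)\,,\qquad B=\frac{\cos\theta}{\cos\phi}=1-2\left(\frac1{z_o}+\frac1{z_o^2}\right)\phi^2+O(\phi^3)\,.$$
These expansions are analytic in $(\phi,z_o)$. Thus $\dot t>0$ and $\dot B>0$ for small $\phi>0$. The pair $(\dot t,\dot B)$ solves the linearization of \eqref{coop}, whose off-diagonal coefficients are nonnegative. Both components therefore stay positive on $(0,\Phi]$.

The number $\Phi$ is determined by $B=0$. Differentiating this condition gives $d\Phi/dz_o=\Lambda\dot B/N>0$.

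Finally, at $s=\ell$ we have $w=1$ and $\kappa=1+g$. The differential $h\,dh+g\,dg/(1+g)$ then annihilates $(g',h')=(-(1+g)h,g)$. So the motion of the endpoint $\phi=\Phi$ does not contribute to the derivative of $E$, and
$$\frac{dE}{dz_o}=-\left(h^2+\frac{g^2}{1+g}\right)\frac{\dot t}{t}<0\,.$$
This finishes the proof. {\bf q.e.d.}
\medskip

For each integer $m\geq1$ there is thus a unique $z_m$ with $\Phi(z_m)=m\pi$, and $z_m$ increases to infinity with $m$. We set $\Sigma_m:=\Sigma(z_m)$, and define $\Sigma_m$ for other $c_o>0$ by dilation.

\begin{theorem}\label{class}
For $c_o>0$, the equilibria with a circular boundary component are exactly the horizontal translates of the discs $\Sigma_m$, $m\geq1$. The disc $\Sigma_m$ has exactly $m$ interior parallels on which $\nu_3=0$, and $z$ has exactly one critical point on it. For $c_o<0$, no equilibrium has a circular boundary component.
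\end{theorem}
{\it Proof.\:} Such an equilibrium is axially symmetric by (F3). Choose its normal and scale so that $2c_o=1$. Each end of the generating curve lies on the axis or on the plane, and $h=0$ at both ends.

Suppose the curve starts on the plane, so that $u(0)=0$. Since $ru'=zu-R^2$ and $z\geq0$, the function $u$ is then negative and decreasing. At the other end, however, $u=z\geq0$. Hence the curve starts on the axis and the surface is some $\Sigma(z_o)$. In particular, the normal for which $c_o>0$ is the outward one.

Each $\Sigma(z_o)$ is embedded and has a single critical point of $z$, because $z'<0$ on $(0,\ell]$. It is an equilibrium if and only if $h(\ell)=0$, that is, $\Phi(z_o)\in\pi{\bf Z}$. On $\Sigma_m$, the interior zeros of $\nu_3=B\cos\phi$ occur at $\phi=\pi/2,3\pi/2,\dots,(m-1/2)\pi$. {\bf q.e.d.}

\begin{remark}\label{energy}
The energies $\mathcal{H}[\Sigma_m]$ tend to zero. Indeed, by \eqref{w} and Lemma \ref{basic},
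$$\left(\frac{g^2+h^2}{2}-\frac{g^3}{3\kappa}\right)'=\frac{zg^4(1-2w)}{3r\kappa^2}\leq0\,.$$
Since $g<\kappa$, this gives $g^2\leq3/z_m^2$. Since $r<2\sin\theta$, the area of $\Sigma_m$ is at most $4\pi z_m$. Hence $\mathcal{H}[\Sigma_m]\leq12\pi/z_m$.
\end{remark}

\section{General Critica of $-\mathcal{G}_R$}

We now drop all symmetry assumptions. For $c_o\leq0$ we will use the discs $\Sigma(z_o)$ as barriers. They are hemispheres if $c_o=0$. If $c_o<0$, they are the ovaloid type surfaces of \cite{LPP}, whose relevant properties we reprove.

\begin{lemma}\label{caps}
Let $c_o<0$ and $0<z_o<1/|c_o|$. Then $\Sigma(z_o)$ is an admissible surface which is a graph over a disc, and $\partial_nH<0$ on its boundary. The radius of the boundary is continuous in $z_o$. It tends to $0$ as $z_o\to0$ and to $\infty$ as $z_o\to1/|c_o|$.
\end{lemma}
{\it Proof.\:} Put $\delta:=c_o+1/z_o>0$. While $z$, $g$ and $\kappa$ are positive, \eqref{ode2} shows that $rh$ decreases from $0$ and that $g$ increases. Also $r'=zg>0$ and
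$$(r^2\kappa)'=(g+c_o)(r^2)'\geq\delta\,(r^2)'\,.$$
Therefore $\kappa\geq\delta$, $r\leq1/\delta$ and $z'\leq-\delta r$. As in Lemma \ref{basic}, the curve reaches $z=0$, and there $\partial_nH=h/r<0$. The bound $r\leq1/\delta$ gives the first limit. The second follows by continuous dependence, because $\gamma(1/|c_o|)$ is a horizontal line. {\bf q.e.d.}
\medskip

The next proof follows the strategy of \cite[Theorem 7.1]{AM}, which is to compare with a model surface over an inscribed osculating circle. The additions are the choice of an innermost boundary component and the barriers of Lemma \ref{caps}.

\begin{theorem}\label{nonpos}
If $c_o=0$, every equilibrium is a hemisphere. If $c_o<0$, no equilibrium has connected boundary.
\end{theorem}
{\it Proof.\:} Let $\Sigma$ be an equilibrium with $c_o=0$, or with $c_o<0$ and connected boundary. Choose a boundary component bounding an open planar domain $D$ which contains no other component. Let $U$ be the component of $\{z\geq0\}\setminus\Sigma$ containing $D$. In both cases we may assume that $\nu$ points out of $U$, since the orientation is irrelevant when $c_o=0$. We will show that $\Sigma$ is a translate of some $\Sigma(z_o)$. By Lemma \ref{caps} and (F1), this proves both statements.

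Every smooth Jordan curve in the plane has an osculating circle contained in the closed region that it bounds \cite[Key lemma]{PZ}. Take such a circle for $\partial D$, osculating at $p$, and place the discs $\Sigma(z_o)$ concentrically with it. Let $z_*$ be the smallest height for which $\partial\Sigma(z_*)$ is this circle.

For small $z_o$ we have $\Sigma(z_o)\subset U$, and for $z_o<z_*$ the boundary of $\Sigma(z_o)$ lies in $D$. Increase $z_o$ up to $z_*$. If a first contact with $\Sigma$ occurs at a point with $z>0$, the two normals agree there. The strong maximum principle for \eqref{RME} and connectedness then give $\Sigma=\Sigma(z_o)$. It remains to exclude the case where the interior of $\Sigma(z_*)$ lies in $U$.

Take $p$ as the origin and $\nu(p)=E_1$. Near $p$, write $\Sigma$ and $\Sigma(z_*)$ as graphs $x=f(y,z)$ and $x=\bar f(y,z)$. Then $v:=f-\bar f>0$ for $z>0$. With $W=\sqrt{1+|\nabla f|^2}$, equation \eqref{RME} is $H+c_o=f_z/(zW)$, that is,
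\begin{equation}\label{graph}
\left(\delta_{ij}-\frac{f_if_j}{W^2}\right)f_{ij}-\frac2zf_z+2c_oW=0\,.
\end{equation}
The same holds for $\bar f$. At $p$, these equations give $f_{zz}=f_{yy}+2c_o$ and $f_{zzz}=-2\partial_nH$, and likewise for $\bar f$. The boundaries osculate, $\partial_nH=0$ for $\Sigma$, and $\partial_nH\leq0$ for $\Sigma(z_*)$. Therefore
\begin{equation}\label{upper}
v(0,z)\leq O(z^4)\,.
\end{equation}

Subtracting the two equations \eqref{graph}, we get
$$Lv:=a_{ij}v_{ij}+b_iv_i-\frac2zv_z=0\,,$$
with bounded coefficients $a_{ij}=\delta_{ij}-f_if_j/W^2$ and $b_i$. Since $f_z=O(z)$, we have $a_{yz}=O(z)$ and $a_{zz}=1+O(z^2)$. On the rectangle $y^2\leq2\eta$, $0\leq z\leq\eta$, the function $\beta:=z^3(z+\eta-y^2)$ therefore satisfies
$$L\beta=z^2\left(4+O(\eta)\right).$$
Fix $\eta$ so small that $L\beta>0$ in the interior. We have $\beta\leq0$ on three sides of the rectangle and $v>0$ on the side $z=\eta$. So $v\geq\epsilon\beta$ on its boundary for some $\epsilon>0$. As $L(v-\epsilon\beta)<0$, there is no interior minimum, and $v\geq\epsilon\beta$ throughout. Hence $v(0,z)\geq\epsilon\eta z^3$, contradicting \eqref{upper}. {\bf q.e.d.}
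\medskip

For $c_o>0$, Alexandrov's reflection method \cite{A} does not apply directly. The model $v_{yy}+v_{zz}-2v_z/z=0$ of the equation above has the solution $y^2+z^2$, so two solutions can touch at $z=0$. We will instead reflect in coordinates adapted to the Gauss map. One of them is the first integral of the horizontally translation invariant solutions of \eqref{RME}, which is a $P$-function in the spirit of Payne and Philippin \cite{PaPh}. A maximum principle for the Euclidean mean curvature, related to Step 1 below, was used for $c_o=0$ in \cite{GNT}.

\begin{theorem}\label{onecrit}
Let $c_o\neq0$, and let $\Sigma$ be an equilibrium on which $z$ has exactly one critical point. Then $c_o>0$ and $\Sigma$ is a horizontal translate of some $\Sigma_m$.
\end{theorem}
{\it Proof.\:} The critical point $p$ is the highest point of $\Sigma$, so $\nu(p)=E_3$. The gradient flow of $z$ identifies the connected set $\Sigma\setminus\{p\}$ with $\partial\Sigma\times[0,z(p))$. Hence $\partial\Sigma$ is connected, and $c_o>0$ by Theorem \ref{nonpos}. We normalize $2c_o=1$ and put $k:=1+g$. By (F1) and (F2), on $\partial\Sigma$ we have $\partial_nk=0$, and $k=-\kappa_2$ is the curvature of the plane curve $\partial\Sigma$. By Theorem \ref{class}, it suffices to show that this curvature is constant.

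\smallskip
\emph{Step 1: $k>0$ on $\Sigma$.} Write $d\nu=-H\,{\rm Id}+T$, so that $T^2=(H^2-K)\,{\rm Id}$. Differentiating \eqref{RME} gives $T\nabla z=z\nabla g-\nabla z/2$. Away from $p$, then,
$$H^2-K=\frac14+\frac{z\nabla g\cdot(z\nabla g-\nabla z)}{|\nabla z|^2}\,.$$
Substituting this and $H=-g-1/2$ in \eqref{EL}, we obtain
$$\Delta k+b\cdot\nabla k+gk=0\,,$$
where the vector field $b$ is smooth on $\Sigma\setminus\{p\}$ up to the boundary. Note that $k(p)>0$. Suppose $\min k\leq0$. Near any minimum point we have $g<0$. The strong maximum principle, or Hopf's boundary lemma together with $\partial_nk=0$, shows that $k$ is constant near that point. Thus $k$ is constant on $\Sigma$, a contradiction.

\smallskip
\emph{Step 2: Hodograph coordinates.} Let $\Sigma^*$ be the interior of $\Sigma$ with $p$ removed. Write $\nu=(S\cos\alpha,S\sin\alpha,C)$, where $C=\cos\theta$ and $S=\sin\theta>0$, and define
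$$A:=\frac kz\,,\qquad\text{so that}\qquad C=Az^2-z\,.$$
We use the orthonormal frame
$$e_1=\frac{\nabla z}{S}=(-C\cos\alpha,-C\sin\alpha,S)\,,\qquad e_2=(-\sin\alpha,\cos\alpha,0)\,,$$
and denote derivatives along it by subscripts. Then $d\nu=-e_1\,d\theta+Se_2\,d\alpha$. The symmetry and the trace of $d\nu$ give
$$\theta_2=-S\alpha_1\,,\qquad S\alpha_2-\theta_1=2g+1\,.$$
Since $z^2dA=-S\,d\theta-(2g+1)\,dz$, it follows that
\begin{equation}\label{CR}
A_1=-\lambda\alpha_2\,,\qquad A_2=\lambda\alpha_1\,,\qquad\text{where }\lambda:=S^2/z^2\,.
\end{equation}
In particular $\nabla\cdot(\lambda^{-1}\nabla A)=0$ on $\Sigma^*$. By Step 1, $A\to\infty$ at $\partial\Sigma$. The strong maximum principle then gives $A>A_o:=A(p)>0$ on $\Sigma^*$. Hence
$$F:=(A,\alpha):\Sigma^*\longrightarrow(A_o,\infty)\times{\bf S}^1$$
is a proper map. We claim that it is a diffeomorphism.

On $\partial\Sigma$ we have $\alpha_1=0$ and $\alpha_2=k>0$. As $\partial\Sigma$ is a simple curve, $\alpha$ maps it diffeomorphically onto ${\bf S}^1$. So $(1/A,\alpha)=(z/k,\alpha)$ are smooth coordinates on a collar of $\partial\Sigma$, and $F$ has degree $\pm1$. By \eqref{CR}, its Jacobian is $-\lambda|\nabla\alpha|^2\leq0$. Each regular value therefore has exactly one preimage.

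Suppose $q$ is a critical point of $F$. The surface is analytic in $\{z>0\}$. By \eqref{CR}, in a suitably oriented conformal coordinate $\xi$ centered at $q$,
$$A+i\lambda(q)\alpha={\rm const}+c\,\xi^d+O(|\xi|^{d+1})\,,\qquad c\neq0\,,\quad d\geq2\,.$$
Nearby regular values would then have at least two preimages. This proves the claim.

\smallskip
\emph{Step 3: The equation for $z(A,\alpha)$.} Let $\omega_1=dz/S$ and $\omega_2$ be the coframe dual to $e_1,e_2$, with $\star\omega_1=\omega_2$. Equation \eqref{CR} reads $\star dA=-\lambda\,d\alpha$ and $\star d\alpha=dA/\lambda$. Hence
$$\omega_2=\frac{\star dz}{S}=-\frac{Sz_A}{z^2}\,d\alpha+\frac{z^2z_\alpha}{S^3}\,dA\,.$$
On the other hand, $\omega_2=e_2\cdot dX$, where $X$ is the position vector, so $d\omega_2=C\,d\alpha\wedge\omega_1$. Comparing, we get
\begin{equation}\label{hodo}
\left(\frac{Sz_A}{z^2}\right)_A+\left(\frac{z^2z_\alpha}{S^3}\right)_\alpha=\frac CS\,z_A\,.
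\end{equation}
Here $C=C(A,z)=Az^2-z$ and $S=S(A,z)=\sqrt{1-C^2}$.

The function $\tilde z(A,\alpha):=z(A,-\alpha)$ also solves \eqref{hodo}. Define
$$P:=\int_{\tilde z}^{z}\frac{S(A,\zeta)}{\zeta^2}\,d\zeta\,,\qquad Q:=\int_{\tilde z}^{z}\frac{\zeta^2}{S(A,\zeta)^3}\,d\zeta\,.$$
Every $\zeta$ between $\tilde z$ and $z$ is a value of $z(A,\cdot)$, so $S(A,\zeta)>0$. Thus $P$ and $Q$ are smooth, they vanish at $\alpha=0$ and $\alpha=\pi$, and $Q=\mu P$ for a smooth function $\mu>0$.

At fixed $\zeta$ we have $\partial_A(S/\zeta^2)=-C/S$ and $\partial_A(C/S)=\zeta^2/S^3$. Writing $[\,\cdot\,]$ for the value on $z$ minus the value on $\tilde z$, we find
$$P_{AA}=\left[\left(\frac{Sz_A}{z^2}\right)_A-\frac CS\,z_A\right]-Q\,,\qquad Q_{\alpha\alpha}=\left[\left(\frac{z^2z_\alpha}{S^3}\right)_\alpha\right].$$
By \eqref{hodo},
\begin{equation}\label{PQ}
P_{AA}+Q_{\alpha\alpha}+Q=0\,.
\end{equation}

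\smallskip
\emph{Step 4: The function $I(A):=\int_0^\pi|P|\sin\alpha\,d\alpha$ is convex.} We argue as in Kato's inequality \cite{K}. Let $\chi\geq0$ be smooth with compact support in $(A_o,\infty)$. Multiply \eqref{PQ} by $\tanh(P/\epsilon)\chi(A)\sin\alpha$ and integrate by parts once over $0<\alpha<\pi$, $A>A_o$. The terms in which $\tanh$ is differentiated are
$$-\iint\frac{P_A^2+\mu P_\alpha^2+\mu_\alpha PP_\alpha}{\epsilon\cosh^2(P/\epsilon)}\,\chi\sin\alpha\,.$$
The first two are nonpositive. The third tends to zero with $\epsilon$, by dominated convergence. Since $P$ and $Q$ have the same sign, in the limit
$$0\leq-\iint|P|_A\,\chi'\sin\alpha-\iint\chi\,\big(|Q|\cos\alpha\big)_\alpha=\int I\chi''\,dA\,.$$

\smallskip
\emph{Step 5: The two ends.} As $A\to A_o$, both $z$ and $\tilde z$ tend uniformly to $z(p)$, so $I\to0$.

Along $\partial\Sigma$, the curves $\alpha={\rm const}$ have the conormal direction, because $\alpha_1=0$. The condition $\partial_nk=0$ therefore gives $k=k_o(\alpha)+O(A^{-2})$ as $A\to\infty$, where $k_o$ is the curvature of $\partial\Sigma$. Hence $1/z=A/k_o(\alpha)+O(A^{-1})$, and $S=1+O(A^{-2})$ in the integral defining $P$. We conclude that
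$$I(A)=MA+O(A^{-1})\,,\qquad M:=\int_0^\pi\left|\frac1{k_o(\alpha)}-\frac1{k_o(-\alpha)}\right|\sin\alpha\,d\alpha\,.$$
The convex function $I(A)-MA$ tends to zero at infinity, so it is nonnegative. Letting $A\to A_o$ gives $MA_o\leq0$. Thus $M=0$ and $k_o$ is even. The origin of $\alpha$ is arbitrary, so $k_o$ is constant. {\bf q.e.d.}
\medskip

Theorems \ref{class}, \ref{nonpos} and \ref{onecrit} prove parts (i)--(iii) of the theorem in the Introduction.

\section{Applications}

\subsection{Embedded Helfrich Spheres}

By the \emph{double} of $\Sigma_m$ we mean its union with its mirror image in $\{z=0\}$. The following result proves the conjecture of \cite{LPP}. It also removes the mirror symmetry hypothesis from the converse part of \cite[Proposition 5.1]{PP}.

\begin{theorem}\label{spheres}
Let $c_o\neq0$. A smooth embedded axially symmetric sphere, oriented by the outward normal, is a Helfrich surface if and only if $c_o>0$ and it is congruent to the round sphere of radius $1/c_o$ or to the double of some $\Sigma_m$.
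\end{theorem}
{\it Proof.\:} Choose the normal and the scale so that $2c_o=1$. The boundary data of $\Sigma_m$ are fixed by \eqref{refl}, so the generating curve continues analytically as its own mirror image. The double is therefore a smooth embedded sphere, and it is Helfrich by (F4).

Conversely, let $\Sigma$ be an embedded Helfrich sphere of revolution about the $z$-axis, generated by $(r,z)(s)$ for $0\leq s\leq s_1$. If $g\equiv0$, it is round by Hopf's theorem on spheres of constant mean curvature. Otherwise \eqref{RME} holds after a vertical translation. This is due to \cite[Theorem 4.1]{PP2}, and we recall a short proof. The identities
$$\Delta z=2H\nu_3\,,\qquad \Delta\nu_3=-2\nabla H\cdot\nabla z-(4H^2-2K)\nu_3$$
show that $f:=\nu_3-zg$ satisfies $\mathcal{L}[f]=0$. The Wronskian $r(gf'-fg')$ is constant and vanishes on the axis. So $f$ is a constant multiple of $g$, as required.

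By \eqref{RME}, $z\neq0$ at the poles and all zeros of $z$ are simple. We claim that $|u|<R$ on $(0,s_1)$. By \eqref{u},
\begin{equation}\label{Ru}
(R\pm u)'=(z/R\pm1)\,u'\,.
\end{equation}
At $s=0$ we have $R-u=|z|-z\geq0$, and $u'=-rw<0$ for small $s>0$. So $R-u$ is initially positive. At a first zero of $R-u$ in $(0,s_1)$ we would have $ru'=R(z-R)<0$, and hence $(R-u)'>0$, which is impossible. Thus $u<R$. Applying \eqref{refl}, we also get $-u<R$.

It follows that $ru'=zu-R^2<0$ on $(0,s_1)$. By \eqref{Ru}, $R-u$ is increasing and $R+u$ is decreasing. They are positive in the interior and $u=z$ at the poles, so $z(0)>0>z(s_1)$. Moreover, by \eqref{u}, $R$ decreases where $z>0$ and increases where $z<0$. The curve therefore crosses $\{z=0\}$ an odd number of times, at successive radii $r_1<r_2>r_3<r_4>\cdots$.

Suppose there are at least three crossings. The arc from $r_2$ to $r_3$ cannot meet the arc from the axis to $r_1$, so $r_1<r_3<r_2$. In general, assume that $r_{i+2}$ lies strictly between $r_i$ and $r_{i+1}$. The arc leaving $r_{i+2}$ is then enclosed by the plane and the arc from $r_i$ to $r_{i+1}$. It cannot reach the axis, and by the monotonicity of $R$ it ends at a radius $r_{i+3}$ strictly between $r_{i+1}$ and $r_{i+2}$. By induction the curve never returns to the axis, a contradiction.

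So there is one crossing, and $\Sigma$ is the union of some $\Sigma(z_o)$ and the mirror image of some $\Sigma(\bar z_o)$. In particular, the chosen normal is the outward one. By \eqref{refl}, the two discs have the same boundary value of $g$ and opposite boundary values of $h$. Hence $E(z_o)=E(\bar z_o)$, and Proposition \ref{mono} gives $z_o=\bar z_o$. Then $h=-h=0$ on the boundary, so $\Sigma(z_o)=\Sigma_m$ for some $m$. {\bf q.e.d.}
\medskip

By Remark \ref{energy}, there are nonround embedded Helfrich spheres of arbitrarily small energy for every $c_o>0$.

\subsection{Immersed Helfrich Spheres}

Embeddedness was used above only to count the crossings. We finish by showing that the classification fails without it.

\begin{prop}
Let $c_o\neq0$. For every $i\geq2$ there is an immersed axially symmetric Helfrich sphere satisfying \eqref{RME} whose generating curve crosses $\{z=0\}$ exactly $2i-1$ times.
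\end{prop}
{\it Proof.\:} Let $2c_o=1$, and continue $\gamma(z_o)$ as long as $u\geq0$. As above, $R-u>0$, so $ru'\leq-R(R-u)<0$. By \eqref{Ru}, $R-u$ increases and $R+u\leq2z_o$. Also
$$1\geq|R'|=\frac{|zu'|}{R}\geq\frac{|z|(R-u)}{r}\,.$$
After an initial interval, $r$ and $-u'$ are therefore bounded below by positive constants. So $u$ has a first zero $s_*$, which depends continuously on $z_o$. Let $J(z_o)$ be the number of zeros of $z$ in $[0,s_*]$. Note that $J(z_1)=1$.

We claim that $J(z_o)\to\infty$ as $z_o\to0$. Consider the part of the curve where $z_o/2\leq u\leq z_o$, on which $z_o/2\leq R\leq2z_o$. Divide it into maximal arcs inside and outside the sector $r\geq\sqrt{z_o}\,R$.

Inside the sector, $|R'|\leq|u'|\leq2R^2/r\leq4\sqrt{z_o}$. For small $z_o$ the polar angle is then monotone. Each such arc has length $O(z_o)$, and each one except possibly the last crosses $\{z=0\}$.

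Outside the sector, $r\leq2z_o^{3/2}$ and $|z|\geq R/2\geq z_o/4$. Hence $|u'|\leq2$ and
$$(r^2/2)''=1-r\sin\theta\,(1+2g)\geq1/2\,.$$
Each such arc therefore has length $O(z_o^{3/2})$.

On arcs of either kind, $u$ decreases by $O(z_o^{3/2})$. Its total decrease is $z_o/2$, so the claim follows.

The zeros of $z$ are simple. So $J$ is locally constant, except near heights for which $z(s_*)=0$, where it can only drop by one. At the supremum of the heights $z_o\leq z_1$ with $J(z_o)\geq i$, we must then have $J=i$ and $z(s_*)=0$. There $rh=u-z=0$, so \eqref{refl} continues the curve analytically back to the axis. By (F4), the resulting sphere is a Helfrich surface. {\bf q.e.d.}

\end{document}
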